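\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}_1}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[An exact integral test for selfsimilar additive processes]{An exact integral test for multi-dimensional selfsimilar processes with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{selfsimilar process, selfdecomposability, upper function, Kolmogorov's test, process of Ornstein--Uhlenbeck type}
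\subjclass{60G18, 60G51, 60E07, 60F15}

\begin{abstract}
Let $\{X(t)\}$ be any non-deterministic $H$-selfsimilar process on $\R^d$ with independent increments, and let $f$ be the density of $|X(1)|$. It is proved that, for every positive function $g$ increasing to infinity, the probability that $|X(t)|>t^Hg(|\log t|)$ infinitely often is $0$ or $1$ according as $\int^\infty g(x)f(g(x))\,dx$ converges or diverges. This holds both as $t\to\infty$ and as $t\to0$, with no further assumption on the process or on $g$. In addition, the constant $\limsup|X(t)|/(t^Hg(|\log t|))$ is expressed through the generating triplet for every $g$, and the functions $g$ for which it can equal $1$ are characterized. This completes the solution of two problems of Watanabe and Yamamuro.
\end{abstract}

\maketitle

\section{Introduction}

\citet{sa91} showed that selfsimilar processes with independent increments correspond exactly to selfdecomposable distributions. The class contains Brownian motion and the strictly stable L\'evy processes. By \citet{ge79}, it also contains the hitting times and the last exit times of spheres by Brownian motion. For these examples the upper functions are described by classical integral tests: Kolmogorov's test (\citealp{pe35,er42}) and the tests of \citet{kh38}, \citet{ch48} and \citet{de51}. In this paper we prove a single exact test for the whole class.

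The growth of such processes was studied by \citet{sa91} and \citet{wa96} in the increasing case, and by \citet{ya03} in a two-sided case. \citet{wa02} treated the analogous random sequences. The closest work is \citet{wy10}, which determines the limsup constant for an arbitrary process in the class and is recalled below. More recently, \citet{gk24} bounded the limsup constant for superpositions of processes of Ornstein--Uhlenbeck type driven by noise of finite variation. Their upper bound assumes submultiplicativity and loses a factor $2$. In other directions, exact tests were obtained by \citet{mo59} for one-dimensional diffusions, and by \citet{al92} for stationary and selfsimilar processes under hypotheses on their tails and dependence.

Throughout, $|x|$ and $\la x,y\ra$ are the Euclidean norm and inner product of $\R^d$, and $S^{d-1}$ is the unit sphere. Monotonicity is meant in the weak sense, and $\inf\emptyset=\infty$.

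\begin{defn}
A c\`adl\`ag process $\{X(t):t\ge0\}$ on $\R^d$ is an \emph{$H$-selfsimilar additive process}, where $H>0$, if its increments are independent and $\{X(ct)\}$ has the law of $\{c^HX(t)\}$ for every $c>0$. It is \emph{Gaussian} if the law $\mu$ of $X(1)$ is Gaussian, and \emph{deterministic} if $\mu$ is a point mass.
\end{defn}

From now on $\{X(t)\}$ is a non-deterministic $H$-selfsimilar additive process on $\R^d$. Let $\G$ be the class of positive increasing functions on $[0,\infty)$ that tend to infinity. For $g\in\G$, let $g^{-1}(x)$ be the length of the interval $\{y\ge0:g(y)<x\}$. For a bounded decreasing function $F\ge0$, put
\[
\delta_g(F):=\inf\Big\{\delta>0:\int_0^\infty F(\delta g(x))\,dx<\infty\Big\}.
\]
Let $G_l(r):=P(|X(1)-X(e^{-l})|>r)$ for $l\in\N$. A positive increasing function $h$ is of \emph{dominated variation}, written $h\in D$, if $\limsup_{x\to\infty}h(2x)/h(x)<\infty$. The following statements are Theorems 2.1 (i), (ii) and 2.4 of \citet{wy10}.

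\begin{thmA}
Let $g\in\G$.

{\rm (i)} With $C(g):=\sup_{l\in\N}\delta_g(G_l)$, we have
\begin{equation}\label{eq:C}
\limsup_{t\to\infty}\frac{|X(t)|}{t^Hg(|\log t|)}=C(g)\quad\text{a.s.}
\end{equation}

{\rm (ii)} If some process has $C(g)=1$, then $g^{-1}(x)+\log x\notin D$. The converse holds when $g^{-1}(|x|)$ is submultiplicative.
\end{thmA}

That paper also treats $t\to0$, assuming $\limsup_{x\to\infty}g(x+1)/g(x)<e^H$. It expresses $C(g)$ through the L\'evy measure under submultiplicativity or O-subexponentiality, and for some special families of $g$. Theorem A does not decide whether the boundary $C(g)t^Hg(|\log t|)$ is itself crossed. We are thus led to the following problems. The last two are Problems 3 and 4 of \citet{wy10}, where they are solved in part.

\medskip
{\bf Problem I.} (Exact test) For which $g\in\G$ does $|X(t)|>t^Hg(|\log t|)$ occur infinitely often (i.o.) as $t\to\infty$, or as $t\to0$?

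\medskip
{\bf Problem II.} (The constant) How is $C(g)$ computed from the generating triplet when $g$ is arbitrary?

\medskip
{\bf Problem III.} (Possible normalizations) For which $g\in\G$ is there a process with $C(g)=1$?

\medskip
{\bf Problem IV.} (Remaining functions) If there is no such process, which processes have $C(g)=0$ and which have $C(g)=\infty$?

\medskip
Section 2 states complete answers and gives examples. Section 3 contains the tail estimates on which they rest, and Section 4 proves the results of Section 2. The regularity of the density, Theorem \ref{th:dens}, is proved in Section 5.

\section{Answers to the four problems}

We use the stationary process $U_s:=e^{-s}X(e^{s/H})$, $s\in\R$, and write
\[
R_u:=U_u-e^{-u}U_0\quad(u\ge0),\qquad R^*:=\sup_{0\le u\le1}|R_u|.
\]
Thus $U_s$ has law $\mu$, and $G_l(r)=P(|R_{lH}|>r)$. The next lemma collects known facts from \citet{sa91}, \citet{jpy02} and Theorem 17.5 of \citet{sa99}.

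\begin{lem}\label{lem:OU}
There is a L\'evy process $\{Z_u\}$, independent of $\{U_s:s\le0\}$, with $E\log(1+|Z_1|)<\infty$ and $R_u=\int_0^ue^{-(u-v)}dZ_v$. The law $\mu$ is selfdecomposable and is that of $\int_0^\infty e^{-v}dZ_v$. For each $H>0$, every L\'evy process with finite logarithmic moment arises in this way.
\end{lem}

In particular, for a finite stopping time $\tau$, the process $\{U_{\tau+u}-e^{-u}U_\tau\}_{u\ge0}$ is a copy of $\{R_u\}$ independent of the past $\mathcal F_\tau$. Let $A$ and $\Pi$ be the Gaussian covariance matrix and the L\'evy measure of $Z_1$. The process is Gaussian if and only if $\Pi=0$. The L\'evy measure of $\mu$ is $\nu(B)=\int_0^\infty\Pi(e^vB)\,dv$.

By Theorem \ref{th:dens} below, $|X(1)|$ has a continuous positive density $f$ on some half-line $(r_0,\infty)$. We put
\[
q(r):=rf(r),\qquad I(g):=\int^\infty g(x)f(g(x))\,dx,
\]
where only the convergence of the integral at infinity matters. Our main theorem answers Problem I.

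\begin{thm}\label{th:test}
Let $g\in\G$. Both as $t\to\infty$ and as $t\to0$,
\[
P\big(|X(t)|>t^Hg(|\log t|)\ \text{\rm i.o.}\big)=
\begin{cases}0&\text{if }I(g)<\infty,\\ 1&\text{if }I(g)=\infty.\end{cases}
\]
Consequently $C(g)=\inf\{\delta>0:I(\delta g)<\infty\}$, and \eqref{eq:C} holds also as $t\to0$ for every $g\in\G$.
\end{thm}

\begin{rem}
(i) An integral equivalent to $I(g)$ appears in Corollary 2.2 (ii) of \citet{wy10}. There $f(cr)$ is assumed comparable to $f(r)$ for every $c>0$, and the process is one-dimensional or symmetric. In that case $C(g)$ is always $0$ or $\infty$.

(ii) The drift of $U$ at distance $r$ from the origin points inward and has size $r$, so $q(r)$ is the flux of the drift through the sphere of radius $r$. For one-dimensional piecewise deterministic Markov processes with finite jump intensity, such a flux is a level crossing intensity by the Rice formula of \citet{bl08}. Our paths may have unbounded variation, and we count visits to annuli in place of crossings.
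\end{rem}

\begin{ex}
The following classical tests are instances of Theorem \ref{th:test}.

(i) For Brownian motion on $\R^d$, $q(r)=cr^de^{-r^2/2}$. This gives Kolmogorov's test and its $d$-dimensional form.

(ii) For the process of hitting times of spheres, $H=2$ and $q(r)\sim cre^{-j^2r/2}$, where $j$ is the first positive zero of the Bessel function $J_{d/2-1}$; see \citet{ct62}. For $d=1$ this gives Chung's test.

(iii) For the process of last exit times with $d\ge3$, $H=2$ and $q(r)\sim cr^{1-d/2}$; see \citet{ge79}. This gives the Dvoretzky--Erd\H os test for the rate of escape.
\end{ex}

\begin{ex}
Let $\mu$ be the gamma distribution with shape $a>0$ and scale $1$, so that $q(r)=r^ae^{-r}/\Gamma(a)$. If $g(x)=\log x+b\log\log x$ for large $x$, then $I(g)<\infty$ exactly when $b>a+1$. Hence, at both ends,
\[
\limsup\frac{t^{-H}X(t)-\log|\log t|}{\log\log|\log t|}=a+1\quad\text{a.s.}
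\]
For $a=1$ we have $G_l(r)=(1-e^{-lH})e^{-r}$. Taking $b=2$, we find that the boundary is crossed infinitely often although $\int_0^\infty G_l(g(x))\,dx<\infty$ for all $l$. So the integrals of Theorem A do not give an exact test.
\end{ex}

We turn to Problem II. For $\theta\in S^{d-1}$ and $r>0$, let $K_\theta(r):=\Pi(\la\theta,x\ra>r)$ and
\[
T(r):=\sup\Big\{\frac1{n!}\prod_{i=1}^n\big(1\wedge K_\theta(r_i)\big):\theta\in S^{d-1},\ n\in\N,\ r_i>0,\ \sum_{i=1}^nr_i\ge r\Big\}.
\]
For $g\in\G$, define
\[
\beta_1(g):=\limsup_{x\to\infty}\frac{\log g^{-1}(x)}{x\log x},\qquad
\beta_2(g):=\limsup_{x\to\infty}\frac{\log g^{-1}(x)}{x^2}.
\]

\begin{thm}\label{th:const}
Let $g\in\G$.

{\rm (i)} If $\{X(t)\}$ is non-Gaussian, then $C(g)=\delta_g(T)=\delta_g(G_l)$ for every $l\in\N$.

{\rm (ii)} If $\{X(t)\}$ is Gaussian, then $C(g)=\sigma\sqrt{2\beta_2(g)}$, where $\sigma^2$ is the largest eigenvalue of the covariance matrix of $\mu$.
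\end{thm}

The Gaussian formula is an easy consequence of Theorem A, included for completeness. The identity $C(g)=\delta_g(G_1)$ was obtained in \citet{wy10} under submultiplicativity or O-subexponentiality.

The next two theorems answer Problems III and IV. The dimension $d$ and the exponent $H$ are arbitrary but fixed. Put $h_g(x):=g^{-1}(x)+\log(e+x)$.

\begin{thm}\label{th:exist}
Let $g\in\G$.

{\rm (i)} There is a non-Gaussian process with $C(g)=1$ if and only if $h_g\notin D$ and $\beta_1(g)<\infty$.

{\rm (ii)} There is a Gaussian process with $C(g)=1$ if and only if $0<\beta_2(g)<\infty$.
\end{thm}

\begin{thm}\label{th:class}
Let $g\in\G$, and suppose that no process has $C(g)=1$. Then exactly one of the following cases occurs.

{\rm (i)} $h_g\in D$. Then $C(g)=0$ if $Eg^{-1}(|X(1)-X(e^{-1})|)<\infty$, and $C(g)=\infty$ otherwise.

{\rm (ii)} $\beta_1(g)=\infty$ and $\beta_2(g)=0$. Then $C(g)=0$ for Gaussian processes and $C(g)=\infty$ for all others.

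{\rm (iii)} $\beta_2(g)=\infty$. Then $C(g)=\infty$ for every process.
\end{thm}

The criterion in case (i) is Theorem 2.5 of \citet{wy10}, and their Theorem 2.6 covers particular functions in Theorems \ref{th:exist} and \ref{th:class}. The main new point is the existence of a process whenever $\beta_1(g)=0$ and $h_g\notin D$.

\section{Results on tail behaviors}

We write $\varphi(r)\lesssim\psi(r)$ if $\varphi(r)\le c\psi(r)$ for all large $r$, and $\varphi\asymp\psi$ if both $\varphi\lesssim\psi$ and $\psi\lesssim\varphi$. The letter $c$ denotes positive constants that may change from line to line. They may depend on the process and on fixed parameters, but not on $r$. The following theorem is proved in Section 5.

\begin{thm}\label{th:dens}
There is $r_0>0$ such that the law of $|X(1)|$ has a continuous positive density $f$ on $(r_0,\infty)$. For each $M>0$,
\begin{equation}\label{eq:harnack}
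q(r')\asymp q(r)\quad\text{uniformly in }|r'-r|\le M/r.
\end{equation}
\end{thm}

The next lemma is part of Theorem 26.1 of \citet{sa99}.

\begin{lem}\label{lem:sato}
If $S$ is infinitely divisible with L\'evy measure concentrated on $\{|x|\le\eta\}$, then $P(|S|>r)=o(e^{-ar\log r})$ for every $0<a<1/\eta$.
\end{lem}

\begin{lem}\label{lem:R}
The family $\{R_u:u\ge0\}$ is tight, and
\begin{equation}\label{eq:max}
P\Big(\sup_{v\le u}|R_v|>y\Big)\le cu(1+y^{-2})\qquad(0<u\le1,\ y>0).
\end{equation}
\end{lem}

\begin{proof}
Tightness follows from $R_u=U_u-e^{-u}U_0$. Integration by parts gives $\sup_{v\le u}|R_v|\le2\sup_{v\le u}|Z_v|$. The probability that $Z$ has a jump larger than $1$ before time $u$ is at most $cu$. Without these jumps, $Z$ is a drift plus a square integrable martingale, and Doob's inequality applies.
\end{proof}

Define
\[
Q(r):=P\big(r<|U_s|<2r\text{ for some }s\in[0,1)\big).
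\]
We compare $Q$ with $q$ through the time spent in a shell of width of order $1/r$. The use of sojourn times to estimate extremes is classical; see \citet{be92}.

\begin{prop}\label{prop:visit}
{\rm (i)} $Q(r')\lesssim q(r)$ uniformly in $r'\ge r$.

{\rm (ii)} $Q(r)\gtrsim q(r)$.
\end{prop}

\begin{proof}
Let $M\ge4$ be a constant to be chosen. The constants $c$ in this proof do not depend on $M$.

(i) Start $U$ at a point $x$ with $|x|\ge r$. We follow it down to the shell $\{r\le|y|\le r+M/r\}$ in steps. At the beginning of a step, let $\Delta$ be the current value of $|U|-r$.

If $\Delta>\sqrt r$, we wait for the time $u=\log((r+\Delta)/(r+\sqrt r/2))$. The step succeeds if the new value of $\Delta$ lies in $[0,\sqrt r]$. It fails with probability at most $\sup_uP(|R_u|>\sqrt r/2)=o(1)$.

If $M/r<\Delta\le\sqrt r$, we wait for the time $u=\log((r+\Delta)/(r+\Delta/2))\le\Delta/(2r)$. The step succeeds if the new value lies in $[\Delta/4,3\Delta/4]$. By \eqref{eq:max}, its conditional probability of failure is at most
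\[
c\big(\Delta/r+1/(r\Delta)\big).
\]

We stop at the first failure, or when $0\le\Delta\le M/r$. Over the steps of the second kind $\Delta$ decreases geometrically, so that $\sum\Delta\le4\sqrt r$ and $\sum\Delta^{-1}\le4r/M$ on every path. Hence the probability of a failure is at most $o(1)+c/M$, uniformly in $x$. If there is no failure and $r$ is large, the shell is reached at a time within distance $1$ of $\log(|x|/r)$. By \eqref{eq:max}, the process then satisfies $||U|-r|\le2M/r$ for a further time $r^{-2}$, except with probability $c(r^{-2}+M^{-2})$. Fix $M$ so large that all of this happens with probability at least $1/2$ for large $r$.

Now let $U$ be stationary, and put $\tau:=\inf\{s\ge0:r'<|U_s|<2r'\}$. Then $P(\tau<1)=Q(r')$, and $r'\le|U_\tau|\le2r'$ on $\{\tau<1\}$. Apply the preceding argument at time $\tau$. With probability at least $Q(r')/2$, the process spends time at least $r^{-2}$ in $\{||y|-r|\le2M/r\}$ during the interval $[\log(r'/r)-1,\log(r'/r)+4]$. Taking expectations and using \eqref{eq:harnack}, we get
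\[
\tfrac12Q(r')r^{-2}\le5P\big(||U_0|-r|\le2M/r\big)\lesssim q(r)r^{-2}.
\]

(ii) Put $h:=M/r^2$ and $\Sigma:=\{r<|y|\le r+1/r\}$. Divide the times up to $r^{-1/2}$ into dyadic blocks. By \eqref{eq:max},
\begin{align*}
&P\big(|R_u|>ru/4\text{ for some }u\in[h,1]\big)\\
&\qquad\le P(R^*>\sqrt r/4)+c\sum_{j\ge0:\,2^jh\le r^{-1/2}}\big(2^jh+2^{-j}M^{-1}\big)\le o(1)+c/M.
\end{align*}
Fix $M$ so that this is at most $1/2$ for large $r$. If $U_0\in\Sigma$, $u\in[h,1]$ and $|R_u|\le ru/4$, then
\[
|U_u|\le r+1/r-ru/2+ru/4\le r.
\]
Therefore each of the events
\[
\{U_{jh}\in\Sigma,\ |U_{jh+u}|\le r\text{ for all }u\in[h,1]\},\qquad0\le j<1/h,
\]
has probability at least $P(U_0\in\Sigma)/2$. These events are disjoint, so $Q(r)\ge P(U_0\in\Sigma)/(2h)\gtrsim q(r)$ by \eqref{eq:harnack}.
\end{proof}

The proposition shows that $q$ is almost decreasing:
\begin{equation}\label{eq:mono}
q(r')\lesssim q(r)\quad\text{uniformly in }r'\ge r.
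\end{equation}
Since $\int^\infty q(e^s)\,ds=\int^\infty f(r)\,dr\le1$, it follows that
\begin{equation}\label{eq:geom}
\sum_{j\text{ large}}q(ae^{bj})<\infty\qquad\text{for all }a,b>0.
\end{equation}

\begin{prop}\label{prop:incr}
$P(R^*>6r)\lesssim q(r)$.
\end{prop}

\begin{proof}
The first step follows the proof of Proposition 3.2 of \citet{wy10}. By stationarity, $P(|U_0|\le r<|U_1|)=P(|U_1|\le r<|U_0|)$. Since $U_1=e^{-1}U_0+R_1$ with independent terms, this gives
\[
P(|U_0|\le r)P(|R_1|>2r)\le P(r<|U_0|\le9r)+P(|U_0|>9r)P(|R_1|>2r).
\]
Hence $P(|R_1|>2r)\lesssim q(r)$ by \eqref{eq:mono}. The process $e^uR_u$ has independent increments, and $6>2e$. So Ottaviani's inequality yields, for large $r$,
\[
P(R^*>6r)\le P\Big(\sup_{u\le1}e^u|R_u|>6r\Big)\le2P(e|R_1|>2er).\qedhere
\]
\end{proof}

Our last estimate describes the tail of $R_u$ up to an arbitrarily small change of scale. Suppose that $\Pi\ne0$. Choose $\theta$ and $a>0$ with $K_\theta(a)>0$, and take $n=\lceil r/a\rceil$ and $r_i=a$ in the definition of $T$. This gives $\kappa>0$ such that
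\begin{equation}\label{eq:Tlow}
T(r)\ge e^{-\kappa r\log r}\quad\text{for large }r.
\end{equation}

\begin{thm}\label{th:tail}
Let $\Pi\ne0$, $u>0$ and $0<\ep<1/4$. Then
\[
P(|R_u|>r)\lesssim T((1-4\ep)r)\qquad\text{and}\qquad T(r)\lesssim P(|R_u|>(1-4\ep)r).
\]
\end{thm}

\begin{proof}
Choose $0<\eta\le\ep/(\kappa+1)$ with $\alpha:=\Pi(|x|>\eta)>0$. Let $\tau_i$ and $J_i$ be the times and the values of the jumps of $Z$ larger than $\eta$. Then $R_u$ has the law of
\[
\int_0^ue^{-v}dZ_v=\sum_{\tau_i\le u}e^{-\tau_i}J_i+S,
\]
where $S$ is independent of these jumps. By Lemma \ref{lem:sato} and \eqref{eq:Tlow}, $P(|S|>\ep r)=o(T(r))$.

For the first inequality, take a finite set of directions $\theta$ such that $\max_\theta\la\theta,y\ra\ge(1-\ep)|y|$ for all $y$. It suffices to bound, for each of them,
\begin{equation}\label{eq:cp}
\sum_{n\ge1}\frac{(\alpha u)^n}{n!}P\Big(\sum_{i=1}^n\la\theta,J_i\ra^+>(1-2\ep)r\Big).
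\end{equation}
Fix $n$, and put $h:=\ep r/n$ and $k:=\lceil(1-3\ep)n/\ep\rceil$. On the event in \eqref{eq:cp}, rounding down gives integers $k_i\ge0$ with sum $k$ such that $\la\theta,J_i\ra>k_ih$ whenever $k_i>0$. There are at most $2^{k+n}\le c^n$ such tuples. For a given tuple, the probability of these inequalities is at most $c^n\prod_{k_i>0}(1\wedge K_\theta(k_ih))$.

Discard the $\lfloor\ep n\rfloor$ smallest of $k_1,\dots,k_n$. The remaining numbers $k_ih$ have sum at least $(1-\ep)kh\ge(1-4\ep)r$. Hence the product is at most $(n-\lfloor\ep n\rfloor)!\,T((1-4\ep)r)$, and \eqref{eq:cp} is at most
\[
T((1-4\ep)r)\sum_{n\ge1}\frac{c^n}{\lfloor\ep n\rfloor!}.
\]
The series converges.

For the second inequality, choose $\theta$, $n$ and $r_1\ge\dots\ge r_n$ for which the expression defining $T(r)$ is at least $T(r)/2$. By \eqref{eq:Tlow}, $n\le(\kappa+1)r$ for large $r$. Discard the last $\lfloor\ep n\rfloor$ numbers, and also all those with $r_i\le\eta$. The remaining $r_1,\dots,r_j$ have sum at least $(1-\ep)r-\eta n\ge(1-2\ep)r$.

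Put $v:=u\wedge\ep$. Consider the event that $\tau_j\le v$, $\tau_{j+1}>u$, and $\la\theta,J_i\ra>r_i$ for $i\le j$. Its probability is
\[
e^{-\alpha u}\frac{v^j}{j!}\prod_{i=1}^jK_\theta(r_i)\ge e^{-\alpha u}\,v^n\lfloor\ep n\rfloor!\;\frac{T(r)}2\ge cT(r).
\]
If in addition $|S|\le\ep r$, then $|\int_0^ue^{-s}dZ_s|>e^{-\ep}(1-2\ep)r-\ep r\ge(1-4\ep)r$.
\end{proof}

\section{Proof of the results}

\begin{proof}[Proof of Theorem \ref{th:test}]
Replacing $X(t)$ by $X(t^{1/H})$ and $g(x)$ by $g(x/H)$, we may assume that $H=1$. The event in question is then that $|U_s|>g(|s|)$ i.o.\ as $s\to\infty$, or as $s\to-\infty$. Let $I_n:=[n-1,n)$ in the first case and $I_n:=[-n,-n+1)$ in the second. All sums below run over large indices.

\emph{Step 1. Slowing down $g$.} We use a device similar to Lemma 3.5 of \citet{wa14}. Define
\[
a_0:=g(0),\qquad a_n:=\min\{g(n),e^{1/2}a_{n-1}\},\qquad\Lambda:=\{n:a_n=g(n)\}.
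\]
Then $a_n\to\infty$ and $a_{n-1}\le a_n\le e^{1/2}a_{n-1}$. If $n$ is the $j$th index outside $\Lambda$, then $g(n)>a_n\ge e^{j/2}a_0$. By \eqref{eq:mono} and \eqref{eq:geom}, the sums of $q(g(n))$ and of $q(a_n)$ over $n\notin\Lambda$ converge. Using \eqref{eq:mono} again to compare $I(g)$ with $\sum q(g(n))$, we obtain
\begin{equation}\label{eq:equiv}
I(g)<\infty\iff\sum_nq(a_n)<\infty\iff\sum_{n\in\Lambda}q(a_n)<\infty.
\end{equation}

\emph{Step 2. Convergence.} Suppose that $I(g)<\infty$. Let $s_n$ be the left endpoint of $I_n$, and put
\[
M_n:=\sup_{s\in I_n}|U_s|,\qquad R_n^*:=\sup_{0\le u\le1}|U_{s_n+u}-e^{-u}U_{s_n}|.
\]
The range $(r,8r]$ is covered by the intervals $(r',2r')$ with $r'=(3/2)^ir$, $0\le i\le4$. So Propositions \ref{prop:visit} (i) and \ref{prop:incr} show that
\[
B_n:=\{a_{n-1}<M_n\le8a_{n-1}\}\cup\{R_n^*>6a_{n-1}\}
\]
has probability at most $cq(a_{n-1})$. By \eqref{eq:equiv}, almost surely only finitely many $B_n$ occur.

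Call $n$ good if $M_n\le a_{n-1}$. The probability that $n$ is good tends to $1$, so almost surely infinitely many $n$ are good. Suppose that $B_n$ does not occur, and that the interval immediately preceding $I_n$ in time has a good index. Almost surely $U$ does not jump at integer times, so $|U_{s_n}|\le a_n\le2a_{n-1}$. Then $M_n\le|U_{s_n}|+R_n^*\le8a_{n-1}$, and therefore $n$ is good.

By induction, upward in the first case and downward in the second, all large $n$ are good. Since $a_{n-1}\le g(|s|)$ on $I_n$, the event has probability $0$.

\emph{Step 3. Divergence.} Suppose that $I(g)=\infty$. For large $n\in\Lambda$, put $a_n':=a_n+1/a_n$ and
\[
A_n:=\{a_n'<|U_s|<2a_n'\text{ for some }s\in I_n\}.
\]
By Proposition \ref{prop:visit} and \eqref{eq:harnack}, $P(A_n)\asymp q(a_n)$. Thus $\sum_{n\in\Lambda}P(A_n)=\infty$.

Let $I_m$ precede $I_n$ in time, and let $j:=|n-m|$ be at least a large constant $j_0$. In both cases $a_m\le e^{j/2}a_n$. On $A_m$, let $\tau$ be the first entrance time in $I_m$ into $\{a_m'<|y|<2a_m'\}$. Take $\xi$ with law $\mu$, independent of $U$, and put
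\[
U_u':=U_{\tau+u}+e^{-u}(\xi-U_\tau),\qquad u\ge0.
\]
Given $\mathcal F_\tau$, this is a copy of the stationary process. The event $\{|\xi|\le a_m\}$ has probability at least $1/2$. On this event, for $\tau+u\in I_n$,
\[
|U_u'-U_{\tau+u}|\le4a_me^{1-j}\le\eta:=11e^{-j/2}a_n\le a_n/10.
\]
If $A_n$ also occurs, then $|U'|$ visits $(a_n-\eta,3a_n)$ during the unit interval $I_n-\tau$. Hence, on $A_m$,
\[
P(A_n\mid\mathcal F_\tau)\le2\big(Q(a_n-\eta)+Q(3a_n/2)\big)\le cq(a_n-\eta).
\]
If $a_n\le e^{j/4}$, then $\eta\le11/a_n$, and the right-hand side is at most $cP(A_n)$ by \eqref{eq:harnack}. Otherwise it is at most $cq(e^{j/4}/2)$ by \eqref{eq:mono}.

Put $\ep_j:=q(e^{j/4}/2)$ for $j\ge j_0$ and $\ep_j:=1$ for $j<j_0$. Then $\sum\ep_j<\infty$ by \eqref{eq:geom}, and we have shown that
\[
P(A_m\cap A_n)\le cP(A_m)\big(P(A_n)+\ep_{|n-m|}\big).
\]
So the number $N_k$ of events $A_n$ with $n\le k$ that occur satisfies $EN_k\to\infty$ and $EN_k^2\le c(EN_k)^2+cEN_k$. By the lemma of \citet{ks64}, $P(A_n\text{ i.o.})>0$.

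On $A_n$ there is $s\in I_n$ with $|U_s|>g(|s|)+1/a_n$. In the case $t\to0$, the event of the theorem therefore has positive probability. It is a tail event for the independent increments of $X$ over the intervals $(e^{-n-1},e^{-n}]$, so its probability is $1$.

In the case $t\to\infty$, we have $e^{n-1}/a_n\ge e^{n/2-1}/a_0\to\infty$. Hence
\[
\limsup_{t\to\infty}\big(|X(t)|-tg(\log t)\big)=\infty
\]
with positive probability. This event is unchanged when $X(t)$ is replaced by $X(t)-X(t_0)$, so it is again a tail event and has probability $1$.

The last assertion of the theorem follows by applying the test to $\delta g$.
\end{proof}

\begin{lem}\label{lem:beta}
Let $\phi_1(r):=r\log r$ and $\phi_2(r):=r^2$. Let $F$ be positive, bounded and decreasing, with $-\log F(r)\sim a\phi_p(r)$ for some $a>0$ and $p\in\{1,2\}$. Then $\delta_g(F)=(\beta_p(g)/a)^{1/p}$.
\end{lem}

\begin{proof}
For every $x>0$,
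\[
g^{-1}(x)F(\delta x)\le\int_0^\infty F(\delta g(y))\,dy\le g^{-1}(1)\sup F+\sum_{n\ge1}g^{-1}(n+1)F(\delta n).
\]
Moreover $-\log F(\delta x)\sim a\delta^p\phi_p(x)$. If $a\delta^p<\beta_p(g)$, the left-hand side is unbounded in $x$. If $a\delta^p>\beta_p(g)$, the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}]
In the non-Gaussian case, Theorem \ref{th:tail} with $u=lH$ and $\ep\downarrow0$ gives $\delta_g(G_l)=\delta_g(T)$ for every $l$. In the Gaussian case, $-\log G_l(r)\sim r^2/(2(1-e^{-2lH})\sigma^2)$, and Lemma \ref{lem:beta} gives $\delta_g(G_l)$. In both cases the result follows from Theorem A (i).
\end{proof}

The next lemma replaces the submultiplicativity in Theorem A (ii). Like the proof in \citet{wy10}, it uses a sparse sequence of jump sizes. Their weights are now chosen so as to account for repeated jumps.

\begin{lem}\label{lem:constr}
Let $h\ge1$ be increasing and unbounded on $[0,\infty)$. Suppose that $h\notin D$ and $\log h(x)=o(x\log x)$. Then there is a compound Poisson variable $\zeta\ge0$ with $Eh(\zeta)<\infty$ and $Eh(4\zeta)=\infty$.
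\end{lem}

\begin{proof}
The function
\[
\Psi(a):=\sup_{n\ge1}\big(h(na)/n!\big)^{1/n}
\]
is finite and increasing, and $\Psi\ge h$. We claim that $\Psi\notin D$. Otherwise there is $b>0$ with $h(na)\le\Psi(na)\le n^b\Psi(a)$ for $a\ge1$ and $n\ge2$. The terms with $n\ge2$ in the supremum are then at most $e^b\Psi(a)^{1/2}$. Hence $\Psi(a)=h(a)$ for large $a$, which contradicts $h\notin D$.

We define $\zeta_0:=0$ and $\zeta_k:=\zeta_{k-1}+a_kN_k$ inductively, with independent Poisson variables $N_k$. The growth condition on $h$ gives $Eh(2\zeta_{k-1})<\infty$. By the claim, we can choose $a_k>0$ such that
\[
L_k:=\big(\Psi(4a_k)/\Psi(2a_k)\big)^{1/2}\ge2^k\big(2+Eh(2\zeta_{k-1})\big).
\]
Let $N_k$ have mean
\[
p_k:=\frac1{L_k\Psi(2a_k)}=\frac{L_k}{\Psi(4a_k)}\le\frac1{L_k}.
\]
Then $E[h(2a_kN_k);N_k\ge1]\le\sum_{n\ge1}L_k^{-n}\le2/L_k$. Since $h(x+y)\le h(2x)+h(2y)$,
\[
Eh(\zeta_k)\le Eh(\zeta_{k-1})+p_kEh(2\zeta_{k-1})+2/L_k\le Eh(\zeta_{k-1})+2^{-k}.
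\]
As $\sum p_k<\infty$, the limit $\zeta$ is compound Poisson and equals $\zeta_k$ eventually. Thus $Eh(\zeta)\le h(0)+1$.

On the other hand, for each $k$ there is $n\ge1$ with $p_k^nh(4na_k)/n!\ge(L_k/2)^n\ge L_k/2$. Hence $Eh(4\zeta)\ge Eh(4a_kN_k)\ge L_k/(2e)$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
A process may be multiplied by a constant, so it suffices to decide when $0<C(g)<\infty$ is possible. Assertion (ii) follows from Theorem \ref{th:const} (ii).

Let the process be non-Gaussian. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_0^\infty G_1(\delta g(x))\,dx=Eg^{-1}(|R_H|/\delta).
\end{equation}
Since $R_H$ has a finite logarithmic moment, \eqref{eq:fub} is finite if and only if $Eh_g(|R_H|/\delta)<\infty$. If $h_g\in D$, this condition does not depend on $\delta$, and $C(g)\in\{0,\infty\}$ by Theorem \ref{th:const} (i). If $\beta_1(g)=\infty$, then $C(g)=\delta_g(T)=\infty$ by \eqref{eq:Tlow} and Lemma \ref{lem:beta}. This proves necessity in (i).

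For sufficiency, fix a unit vector $e_1$. If $0<\beta_1(g)<\infty$, let $Z$ be a standard Poisson process multiplied by $e_1$. Then $T(r)=1/(\lfloor r\rfloor+1)!$, so $C(g)=\beta_1(g)$ by Lemma \ref{lem:beta}.

If $\beta_1(g)=0$ and $h_g\notin D$, apply Lemma \ref{lem:constr} to $h_g$. Let $Z$ be the compound Poisson process for which $Z_H$ has the law of $\zeta e_1$. It has a finite logarithmic moment, so it defines a process by Lemma \ref{lem:OU}. Since $e^{-H}|Z_H|\le|R_H|\le|Z_H|$, the quantity \eqref{eq:fub} is finite for $\delta=1$ and infinite for $\delta=e^{-H}/4$. Hence $e^{-H}/4\le C(g)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
If $h_g\in D$, then $h_g$ grows at most polynomially, so $\beta_1(g)=\beta_2(g)=0$. Also, $\beta_2(g)=\infty$ implies $\beta_1(g)=\infty$. Together with Theorem \ref{th:exist}, this shows that exactly one of the three cases occurs. For non-Gaussian processes, the values of $C(g)$ were found in the preceding proof. For Gaussian processes they are given by Theorem \ref{th:const} (ii), and the expectation in (i) is finite.
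\end{proof}

\section{Proof of Theorem \ref{th:dens}}

We realize $\mu$ as the law of $\xi:=\int_0^\infty e^{-v}dZ_v$. Let $\V$ be a subspace of minimal dimension $k$ that contains the range of $A$ and satisfies $\Pi(\R^d\setminus\V)<\infty$.

We shall use polar coordinates in $\V$. Suppose that $k\ge1$ and $z\perp\V$, and that a finite measure on $\V$ has density $\varphi$. Its image under $x\mapsto|z+x|$ has density $0$ for $r\le|z|$, and
\begin{equation}\label{eq:polar}
r\rho^{k-2}\int_{\theta\in\V,\,|\theta|=1}\varphi(\rho\theta)\,d\theta,\qquad\rho:=\sqrt{r^2-|z|^2},
\end{equation}
for $r>|z|$. Here $d\theta$ is surface measure, or counting measure if $k=1$.

If $\Pi=0$, then $k\ge1$, and $\xi$ is the sum of a constant $z\perp\V$ and a vector with a Gaussian density $\varphi$ on $\V$. Since $|\nabla\log\varphi(x)|\le c(1+|x|)$, the theorem follows from \eqref{eq:polar}. In the rest of this section, $\Pi\ne0$.

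For small $\ep>0$, let $\Pi_1$ be the restriction of $\Pi$ to $\{|x|>\ep\}\cup(\R^d\setminus\V)$. Put $\Pi_0:=\Pi-\Pi_1$ and $\alpha:=\Pi_1(\R^d)\in(0,\infty)$. The jumps of $Z$ that belong to $\Pi_1$ form a Poisson process $\{(\tau_i,J_i)\}$ with intensity $dt\,\Pi_1(dx)$, and
\[
\xi=Y+S,\qquad Y:=\sum_{i\ge1}e^{-\tau_i}J_i,\qquad S=b+S_0.
\]
Here $S$ is independent of this Poisson process, $b\perp\V$ is a constant, and $S_0$ takes values in $\V$. The vector $S_0$ is infinitely divisible, with L\'evy measure concentrated on $\{|x|\le\ep\}$.

Let $J$ have law $\Pi_1/\alpha$ and be independent of $Z$. Define
\[
\Xi:=\xi+J,\qquad\psi_r(x):=(r/|x|)^\alpha1_{\{|x|>r\}},\qquad m(r):=E\psi_r(\Xi).
\]
We shall prove that $q\asymp m$, and that $m$ changes by a bounded factor over distances of order $r^{-1/2}$.

\begin{lem}\label{lem:small}
If $k\ge1$, then $S_0$ has a continuous density $p$ on $\V$, and $p(x)=O(e^{-a|x|\log|x|})$ as $|x|\to\infty$ for every $a<1/(2\ep)$.
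\end{lem}

\begin{proof}
For $z\in\V$,
\[
-\log|Ee^{i\la z,S_0\ra}|=\tfrac14\la Az,z\ra+\int\Pi_0(dx)\int_0^{|\la z,x\ra|}\frac{1-\cos w}{w}\,dw.
\]
The inner integral is asymptotic to the logarithm of its upper limit. For a unit vector $\theta\in\V$, either $\la A\theta,\theta\ra>0$ or $\Pi_0(\la\theta,x\ra\ne0)=\infty$, since otherwise $\V\cap\theta^\perp$ would contradict the minimality of $\V$. Apply Fatou's lemma along any sequence with $|z_n|\to\infty$ and $z_n/|z_n|\to\theta$. It shows that the displayed quantity, divided by $\log|z|$, tends to infinity.

So the characteristic function of $S_0$ decays faster than every power on $\V$. The infinitely divisible convolution square root of its law therefore has a bounded continuous density $p_1$. Finally,
\[
p(x)=p_1*p_1(x)\le2\|p_1\|_\infty\int_{|y|\ge|x|/2}p_1(y)\,dy,
\]
and Lemma \ref{lem:sato} applies.
\end{proof}

\begin{lem}\label{lem:mlow}
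There is $\kappa'>0$, independent of $\ep$, such that $m(r)\gtrsim e^{-\kappa'r\log r}$.
\end{lem}

\begin{proof}
Fix $x_0\ne0$ in the support of $\Pi$, and let $B$ be the ball of radius $|x_0|/2$ about $x_0$. Let $\xi'$ be the contribution to $\xi$ of the jumps of $Z$ that lie in $B$ and occur before time $1$. It is independent of $\Xi-\xi'$. If there are exactly $n=\lceil4er/|x_0|\rceil$ such jumps and $r$ is large, then $2r\le|\xi'|\le17r$. Also $P(|\Xi-\xi'|<r)\to1$. Thus $m(r)\gtrsim\Pi(B)^n/n!$, and any $\kappa'>4e/|x_0|$ will do.
\end{proof}

By Lemmas \ref{lem:sato}, \ref{lem:small} and \ref{lem:mlow}, we can now fix $\ep$ so small that
\begin{equation}\label{eq:negl}
P(|S|>r/2)+r^d\sup_{|x|>r/4}|x|p(x)=o(m(r)).
\end{equation}
The second term is omitted if $k=0$.

\begin{prop}\label{prop:qm}
On some half-line $|\xi|$ has a continuous density $f$, and $rf(r)\asymp m(r)$.
\end{prop}

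\begin{proof}
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. On $\{\xi\ne0\}$, put $\omega:=\chi(\la\xi,S\ra/|\xi|^2)$. We split the law of $|\xi|$ on $(0,\infty)$ into $E[\omega;|\xi|\in dr]$ and $E[1-\omega;|\xi|\in dr]$. The first part is smoothed by the first jump time, and the second by $S_0$.

\emph{The first part.} Write $Y=VW$ with $V:=e^{-\tau_1}$. Then $V$, $W$ and $S$ are independent, $V$ has density $\alpha v^{\alpha-1}$ on $(0,1)$, and $W+S$ has the law of $\Xi$. Condition on $(W,S)$. The function $v\mapsto|x(v)|$, where $x(v):=vW+S$, is convex, and
\[
v\frac d{dv}|x(v)|=|x(v)|\Big(1-\frac{\la x(v),S\ra}{|x(v)|^2}\Big).
\]
Thus $\omega$ vanishes unless $V$ lies on the strictly increasing branch of this function.

For $W\ne0$, let $v_r$ be the larger root of $|x(v)|=r$ when a root exists, and put $\gamma_r:=\la x(v_r),S\ra/r^2$. A change of variables shows that the first part has a density $f_1$ given by
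\begin{equation}\label{eq:f1}
rf_1(r)=E\Big[\frac{\alpha v_r^\alpha\chi(\gamma_r)}{1-\gamma_r};\ 0<v_r<1\Big].
\end{equation}
The integrand is taken to be $0$ if $W=0$, if there is no root, or if $\chi(\gamma_r)=0$. It is bounded by $4\alpha$. It tends to $0$ as $v_r\to0$, and it vanishes near a positive double root, where $\gamma_r=1$. So it is continuous in $r$ except possibly at $r=|W+S|$.

The selfdecomposable law $\mu$ is absolutely continuous on its affine hull by \citet{sa82}, and this hull has positive dimension. Hence $\mu$ charges no sphere, and $P(|\Xi|=r)=0$ for every $r$. By dominated convergence, $f_1$ is continuous.

Suppose that $|S|\le r/2$. Then $0<v_r<1$ if and only if $|W+S|>r$. In that case $|\gamma_r|\le1/2$, and both $v_r|W|/r$ and $|W|/|W+S|$ lie in $[1/2,3/2]$. So on $\{|S|\le r/2\}$ the integrand in \eqref{eq:f1} lies between two constant multiples of $\psi_r(W+S)$. By \eqref{eq:negl}, $rf_1(r)\asymp m(r)$.

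\emph{The second part.} Let $r>4|b|$, and let $\rho$ be the norm of the projection of $\xi$ on $\V$. If $|\xi|=r$ and $\omega<1$, then $\la\xi,S\ra>r^2/2$. Therefore
\begin{equation}\label{eq:rho}
\rho|S_0|\ge\la\xi,S_0\ra>r^2/4,\qquad|S_0|>r/4.
\end{equation}
This is impossible if $k=0$, and then the second part vanishes on $(4|b|,\infty)$.

If $k\ge1$, condition on $Y$. Apply \eqref{eq:polar} to the density of the projection of $\xi$ on $\V$, which is a translate of $p$, multiplied by the weight $1-\omega$. By \eqref{eq:rho}, $\rho^{k-2}\le4r^{k-3}|S_0|$ wherever the weight is non-zero. So the conditional density at $r$ is at most $cr^{k-2}\sup_{|x|>r/4}|x|p(x)$, uniformly in $Y$.

The conditional density is continuous in $r$. Indeed, since $|S_0|\le\rho+|Y|$, it vanishes when $\rho(\rho+|Y|)\le r^2/4$, and this excludes the singularity of \eqref{eq:polar} at $\rho=0$. By dominated convergence and \eqref{eq:negl}, the second part has a continuous density $f_2$ with $rf_2(r)=o(m(r))$.
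\end{proof}

\begin{prop}\label{prop:mreg}
There is $\gamma>0$ such that $m(r+\gamma r^{-1/2})\gtrsim m(r)$.
\end{prop}

\begin{proof}
We push $\Xi$ outward by inserting one more jump. We use the Mecke equation and its multivariate form, Theorems 4.1 and 4.4 of \citet{lp18}. They state that the expected sum of a nonnegative functional over $n$-tuples of distinct points of a Poisson process equals the integral, against the $n$-fold intensity, of its expectation with those $n$ points added.

\emph{Step 1. Outward jumps exist.} Let $\Gamma$ be the closed convex cone generated by the support of $\Pi_1$, and put $\Theta:=\{\theta\in S^{d-1}:\operatorname{dist}(\theta,\Gamma)\le1/2\}$. Each $\theta\in\Theta$ has a positive inner product with some point of $\Gamma$, so $\Pi_1(\la\theta,x\ra>0)>0$. The sets
\[
\big\{\theta\in S^{d-1}:\Pi_1\big(|x|<1/\gamma,\ \la\theta,x\ra>\gamma\big)>\gamma\big\}
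\]
are open by Fatou's lemma, increase as $\gamma\downarrow0$, and cover the compact set $\Theta$. Fix $\gamma\in(0,1)$ for which this set contains $\Theta$. Since $Y+J\in\Gamma$ a.s., we have $\Xi/|\Xi|\in\Theta$ whenever $|\Xi|>r$ and $|S|\le r/2$.

\emph{Step 2. Inserting a jump.} For $0\le u<v$, let $N$ be the number of points $(\tau_i,J_i)$ in $B:=[u,v]\times\{|x|<1/\gamma\}$. Put $r':=r+\gamma e^{-v}$. By the Mecke equation,
\[
m(r')\ge E[\psi_{r'}(\Xi);N\ge1]=\int_BE\Big[\frac{\psi_{r'}(\Xi+e^{-t}x)}{N+1}\Big]\,dt\,\Pi_1(dx).
\]
Let $r\ge1/\gamma$ and $(t,x)\in B$. If $|\Xi|>r$ and $\la\Xi/|\Xi|,x\ra>\gamma$, then $r'<|\Xi+e^{-t}x|\le2|\Xi|$. Step 1 therefore gives
\begin{equation}\label{eq:insert}
m(r+\gamma e^{-v})\ge2^{-\alpha}\gamma(v-u)\,E\Big[\frac{\psi_r(\Xi)}{N+1};\ |S|\le r/2\Big].
\end{equation}

\emph{Step 3. A polynomial bound.} Take $[u,v]=[0,1]$ and put $\Delta:=\gamma/e$. By Lemma \ref{lem:mlow}, $P(N>r^2)=o(m(r))$. Hence \eqref{eq:negl} and \eqref{eq:insert} give $m(r+\Delta)\gtrsim r^{-2}m(r)$, that is,
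\begin{equation}\label{eq:crude}
m(r-\Delta)\lesssim r^2m(r).
\end{equation}

\emph{Step 4. A constant bound.} Now take $[u,v]=[\frac14\log r,\frac12\log r]$. Put $\lambda:=EN$, which is a constant multiple of $\log r$, and $n:=\lceil\log r\rceil$. Adding $n$ points of $B$ moves $\Xi$ by at most $nr^{-1/4}/\gamma$, which is at most $\Delta$ for large $r$. Moreover $\psi_r(x+y)\le4^\alpha\psi_{r-\Delta}(x)$ for $|y|\le\Delta$. The multivariate Mecke equation and \eqref{eq:crude} yield
\[
E\big[N(N-1)\cdots(N-n+1)\psi_r(\Xi)\big]\le4^\alpha\lambda^nm(r-\Delta)\lesssim r^2\lambda^nm(r).
\]
On $\{N\ge n+e^3\lambda\}$ the falling factorial is at least $(e^3\lambda)^n\ge r^3\lambda^n$. Consequently
\[
E[\psi_r(\Xi);N\ge n+e^3\lambda]\lesssim m(r)/r.
\]
Together with \eqref{eq:negl}, this shows that the expectation in \eqref{eq:insert} is at least $cm(r)/\log r$ for large $r$. Since $v-u=\frac14\log r$ and $e^{-v}=r^{-1/2}$, the proposition follows.
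\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dens}]
The Gaussian case was treated above. In the non-Gaussian case, Proposition \ref{prop:qm} and Lemma \ref{lem:mlow} give a continuous positive density with $q\asymp m$. The function $r^{-\alpha}m(r)$ is decreasing. Hence Proposition \ref{prop:mreg} shows that $m(r')\asymp m(r)$ uniformly for $r\le r'\le r+\gamma r^{-1/2}$, and this implies \eqref{eq:harnack}.
\end{proof}

\end{document}
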